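# A deletion–contraction proof of the Heron–Rota–Welsh conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the absolute values of the coefficients of the reduced characteristic polynomial of any matroid form a log-concave sequence. The proof is a single deletion–contraction induction, applied to an explicit quadratic form on the flats of two consecutive ranks. It uses only basic properties of flats and one orthogonal projection.

## 1. Introduction

Let $M$ be a loopless matroid of rank $r\ge1$ on a finite set $E$. Let $L$ be its lattice of flats, with Möbius function $\mu$. The characteristic polynomial and the reduced characteristic polynomial of $M$ are

$$
\chi_M(t)=\sum_{X\in L}\mu(\varnothing,X)\,t^{\,r-\operatorname{rk}X},
\qquad
\frac{\chi_M(t)}{t-1}=\sum_{k=0}^{r-1}(-1)^k\,b_k\,t^{\,r-1-k}.
$$

Excluding loops loses nothing: depending on convention, a loop either makes $\chi_M$ zero or does not affect it.

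**Theorem 1.** *The numbers $b_0,\dots,b_{r-1}$ are positive, and $b_k^2\ge b_{k-1}b_{k+1}$ for $1\le k\le r-2$.*

### Previous proofs

Huh [H] and Huh–Katz [HK] treated representable matroids using algebraic geometry. Adiprasito, Huh and Katz [AHK] proved Theorem 1 by developing Hodge theory for the Chow ring of a matroid. Other proofs of the required Hodge–Riemann relations appear in [BES], [BHMPW] and [Ba]. The induction in [BHMPW] uses single-element deletions.

Brändén and Leake [BL, Theorem 4.1] gave a short proof without Hodge theory. They construct volume polynomials recursively and show that these are Lorentzian on the cone of strictly submodular functions. Their proof uses the theory of Lorentzian polynomials [BH], a sum-of-squares identity in rank three, and a local-to-global Perron–Frobenius argument from [CKMS]. Variants and expositions are in [NOR], [R], [LLO] and [K].

The most elementary earlier argument I know is that of Zhang and Dong [ZD], which is written for graphs. They use the quadratic form (4) below and show by induction on $k$ that it has at most one positive eigenvalue. That induction starts from the rank-three identity and involves three consecutive ranks. It derives a local inequality in every flat of rank $k+1$, sums these inequalities, and uses a spanning-forest identity for an auxiliary graph. For general matroids, Dong, Liu and Mao [DLM] derive an equivalent inequality from the Hodge–Riemann relations.

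### What is new

The form (4) and Lemma 2 are not new. For graphs they are [ZD, (3.9) and Lemma 5], and the two test vectors represent the classes $\alpha,\beta$ of [HK, AHK].

The new contribution is the proof of the hard step, Theorem 3, which bounds the number of positive eigenvalues. It rests on two observations:

1. The form of $M$ is at most the sum of the forms of $M\setminus e$ and $M/e$.
2. The form of $M$ is invariant under translation by a vector on which the form of $M/e$ is positive.

A suitable translation therefore makes the contribution of $M/e$ nonpositive, and the induction closes.

This removes the local-to-global step altogether. There is no rank-three computation, connectivity argument, Perron–Frobenius theorem or limit. There are also no Chow rings, volume polynomials or Lorentzian polynomials.

The translation step was suggested by the lemma on sums of log-concave polynomials in [ALOV]. It also resembles the translation in Hadwiger and Ohmann's proof of the Brunn–Minkowski inequality [HO].

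**Section 2 is the complete proof of Theorem 1**, including the classical facts about $\mu$ that it needs. Section 3 records some immediate consequences. The paper [BL] also reproves the degree-one Hodge–Riemann relations. Our proof does not need them, but the appendix gives a short proof of those as well.

## 2. The proof

Write $L_k$ for the set of flats of rank $k$, and write $F\lessdot H$ when the flat $H$ covers $F$. If $e\notin F$, then exactly one cover of $F$ contains $e$, namely $\operatorname{cl}(F\cup e)$.

### 2.1. Classical facts about the Möbius function

For a flat $X$, put

$$
m(X)=\sum_{S\subseteq E:\ \operatorname{cl}(S)=X}(-1)^{|S|-\operatorname{rk}X}. \tag{1}
$$

Then $m(X)=(-1)^{\operatorname{rk}X}\mu(\varnothing,X)$. Indeed, $m(\varnothing)=1$, and the identities $\sum_{S\subseteq X}(-1)^{|S|}=0$ for $X\neq\varnothing$ give the defining recursion of $\mu$.

Let $H$ be a flat and $e\in H$. In the sum for $m(H)$, each set $S$ avoiding $e$ cancels against $S\cup e$. The remaining sets are the $S\cup e$ for which $\operatorname{cl}(S)$ avoids $e$ and is covered by $H$. This gives Weisner's identity

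$$
m(H)=\sum_{F\lessdot H,\ e\notin F}m(F)\qquad(e\in H). \tag{2}
$$

In particular, $m=1$ on $L_1$, and $m>0$ on all flats by induction on rank.

Fix $e\in E$, and let $c_k$ be the sum of $m$ over the rank-$k$ flats avoiding $e$, so that $c_{-1}=c_r=0$. By (2), the sum of $m$ over the rank-$k$ flats containing $e$ is $c_{k-1}$. Thus $\chi_M(t)=\sum_k(-1)^k(c_k+c_{k-1})t^{r-k}$, and dividing by $t-1$ gives $c_k=b_k$. Hence

$$
\sum_{X\in L_k,\ e\notin X}m(X)=b_k,
\qquad
\sum_{X\in L_k,\ e\in X}m(X)=b_{k-1}. \tag{3}
$$

For $0\le k\le r-1$, some rank-$k$ flat avoids $e$: extend $e$ to a basis and take the closure of $k$ other basis elements. So $b_k>0$.

### 2.2. The quadratic form

Fix $0\le k\le r-1$. From now on, $F$ ranges over $L_k$ and $H$ over $L_{k+1}$. For $f:L_k\cup L_{k+1}\to\mathbb R$, define

$$
Q(f)=Q_{M,k}(f)=\sum_F m(F)f(F)^2+\sum_H m(H)f(H)^2-\sum_{F\lessdot H}m(F)\bigl(f(H)-f(F)\bigr)^2. \tag{4}
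$$

Write $Q(f,g)$ for the symmetric bilinear form with $Q(f,f)=Q(f)$. For $e\in E$, let $\alpha_e$ be the indicator function of the flats containing $e$, and let $\beta_e=1-\alpha_e$.

**Lemma 2.** *For every $e\in E$ and every $f$,*

$$
Q(\alpha_e,f)=\sum_F m(F)f(F),\qquad Q(\beta_e,f)=\sum_H m(H)f(H).
$$

*Proof.* For $F\lessdot H$, the difference $\alpha_e(H)-\alpha_e(F)$ is $1$ if $e\in H\setminus F$ and is $0$ otherwise. By (2),

$$
\sum_{F\lessdot H,\ e\in H\setminus F}m(F)\bigl(f(H)-f(F)\bigr)=\sum_{H\ni e}m(H)f(H)-\sum_{F\not\ni e}m(F)f(F).
$$

Subtracting this from $\sum_{F\ni e}m(F)f(F)+\sum_{H\ni e}m(H)f(H)$ gives the first formula. The second follows because $Q(1,f)=\sum_F m(F)f(F)+\sum_H m(H)f(H)$. ∎

Lemma 2 and (3) give

$$
Q(\alpha_e)=b_{k-1},\qquad Q(\alpha_e,\beta_e)=b_k,\qquad Q(\beta_e)=b_{k+1}. \tag{5}
$$

### 2.3. The induction

Call a real quadratic form $q$ *hyperbolic* if it is not positive definite on any two-dimensional subspace. Equivalently, $q$ has at most one positive eigenvalue. Three facts are immediate from the definition.

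- **(a)** A form that vanishes on a hyperplane is hyperbolic.
- **(b)** If $q$ is hyperbolic and $P$ is a linear map, then every form bounded above by $q\circ P$ is hyperbolic.
- **(c)** If $q$ is hyperbolic, $q(u)>0$ and $q(u,v)=0$, then $q(v)\le0$.

**Theorem 3.** *The form $Q=Q_{M,k}$ is hyperbolic for $0\le k\le r-1$.*

*Proof.* If $k=0$, then $Q$ vanishes on the hyperplane $f(\varnothing)=0$. If $k=r-1$, then $Q$ vanishes on the hyperplane $f(E)=0$. Both cases follow from (a).

Now let $1\le k\le r-2$, and use induction on $|E|$. Since $Q$ depends only on the lattice $L$, we may assume that $M$ is simple. Choose distinct elements $e,i\in E$. Both $M\setminus e$ and $M/e$ are loopless and have rank at least $k+1$.

*Deletion and contraction.* Put

$$
L'=\{\operatorname{cl}(S):S\subseteq E\setminus e\},\qquad L''=\{X\in L:e\in X\}.
$$

The map $X\mapsto X\setminus e$ identifies $L'$ with the lattice of flats of $M\setminus e$, preserving rank. It identifies $L''$ with the lattice of flats of $M/e$, lowering rank by one. By induction and (b), the forms

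$$
Q'(f)=Q_{M\setminus e,\,k}(f|_{L'}),\qquad Q''(f)=Q_{M/e,\,k-1}(f|_{L''})
$$

are hyperbolic.

Let $m'$ and $m''$ be the weights (1) of the two minors, extended by zero to $L$. Splitting the sum (1) according to whether $e\in S$ gives $m=m'+m''$. Substitute this into (4). The terms with $m''$ give exactly $Q''(f)$, because every cover of a flat in $L''$ lies in $L''$. The terms with $m'$ give $Q'(f)$, together with the nonpositive terms $-m'(F)(f(H)-f(F))^2$ for which $H\notin L'$. Therefore

$$
Q\le Q'+Q''. \tag{6}
$$

*Translation.* Let $\ell=\alpha_e-\alpha_i$. By Lemma 2, $Q(\ell,f)=0$ for every $f$, so adding a multiple of $\ell$ to $f$ does not change $Q(f)$. On $L''$ we have $\ell=1-\alpha_i=\beta_i$. Applying (5) to $M/e$ gives

$$
Q''(\ell)=b_k(M/e)>0.
$$

Define the linear map

$$
Pf=f-\frac{Q''(\ell,f)}{Q''(\ell)}\,\ell .
$$

Then $Q''(\ell,Pf)=0$, so $Q''(Pf)\le0$ by (c). By (6),

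$$
Q(f)=Q(Pf)\le Q'(Pf)+Q''(Pf)\le Q'(Pf).
$$

Hence $Q$ is hyperbolic by (b). ∎

**Proof of Theorem 1.** Positivity was shown in §2.1. By (5), the Gram matrix of $\alpha_e,\beta_e$ with respect to $Q$ is

$$
\begin{pmatrix}b_{k-1}&b_k\\ b_k&b_{k+1}\end{pmatrix}.
$$

If $b_k^2<b_{k-1}b_{k+1}$, this matrix is positive definite, contradicting Theorem 3. ∎

## 3. Consequences

The following known results now also have elementary proofs.

**The unreduced polynomial.** The absolute coefficients of $\chi_M$ are $w_k=b_k+b_{k-1}$, where $b_{-1}=b_r=0$. For $1\le k\le r-1$, Theorem 1 gives

$$
\frac{w_{k+1}}{w_k}\le \frac{b_k}{b_{k-1}}\le \frac{w_k}{w_{k-1}}.
$$

So $(w_k)$ is log-concave.

**Strictness.** Let $1\le k\le r-1$. Applying (c) to $u=\alpha_e$ and $v=f-Q(\alpha_e,f)\,\alpha_e/b_{k-1}$ gives

$$
Q(f)\le\frac1{b_{k-1}}\Bigl(\sum_F m(F)f(F)\Bigr)^2. \tag{7}
$$

As in [ZD], we perturb a test vector at one flat. Let $f$ be $\beta_e$ with its value at one $H\in L_{k+1}$ increased by a small $\varepsilon>0$. Then (7) reads

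$$
b_{k+1}+2\varepsilon\, m(H)+O(\varepsilon^2)\le b_k^2/b_{k-1}.
$$

Hence every inequality in Theorem 1 is strict.

**The weighted inequality of Dong, Liu and Mao.** Let $n_F$ be the number of covers of $F$. By (2) and (3),

$$
s_H:=\sum_{F\lessdot H}m(F)-m(H)=b_{k-1}(M|H)>0.
$$

Given real numbers $a_F$, take $f(F)=a_F/m(F)$ and $f(H)=s_H^{-1}\sum_{F\lessdot H}a_F$ in (7). This gives

$$
\sum_H\frac{\bigl(\sum_{F\lessdot H}a_F\bigr)^2}{s_H}\le\frac{\bigl(\sum_F a_F\bigr)^2}{b_{k-1}}+\sum_F\frac{n_F-1}{m(F)}\,a_F^2 .
$$

This is the main inequality of [DLM], obtained there from the Hodge–Riemann relations. They use it to prove the points–lines–planes conjecture and Brylawski's ultra-log-concavity conjecture.

## Appendix. The Hodge–Riemann relations in degree one

Nothing above depends on this appendix. We follow the usual induction over chains of flats, as in [BL] and [R]. A dimension count replaces the Perron–Frobenius argument and the theory of Lorentzian polynomials.

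Let $d=r-1$. The Chow ring $A$ of $M$ is the commutative graded real algebra generated by variables $x_F$, one for each nonempty proper flat $F$ of any rank. Its relations are $x_Fx_G=0$ for incomparable $F,G$, and

$$
\sum_{F\ni e}x_F=\sum_{F\ni i}x_F\qquad(e,i\in E).
$$

For a chain $C$ of nonempty proper flats, put $x_C=\prod_{F\in C}x_F$. The statement involves the degree map of [AHK, §5]: a linear map $\deg:A^d\to\mathbb R$ with $\deg x_C=1$ for every maximal chain $C$. Its existence is the only fact about $A$ that we quote.

A function $v:2^E\to\mathbb R$ with $v(\varnothing)=v(E)=0$ represents the class $\sum_Fv(F)x_F\in A^1$. Call a class *ample* if it has a strictly submodular representative, meaning that $v(S)+v(T)>v(S\cap T)+v(S\cup T)$ for all incomparable $S,T$.

**Theorem 4.** *If $v_1,\dots,v_d$ are ample, then $\deg(v_1\cdots v_d)>0$. If also $d\ge2$, the form $y\mapsto\deg(y^2v_3\cdots v_d)$ on $A^1$ has exactly one positive eigenvalue.*

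In the language of [BL, Theorems 3.7 and 5.3], the volume polynomial of $A$ is Lorentzian on the strictly submodular cone.

*Proof.* The *gaps* of a chain $C$ are the intervals of $L$ between consecutive members of $C\cup\{\varnothing,E\}$. Let $N=N(C)$ be the set of flats lying strictly inside a gap.

**Step 1.** *For each $y\in A^1$ we can write $x_Cy=x_C\sum_{F\in N}c_Fx_F$. If $y$ is ample, we can take all $c_F>0$.*

We use Edmonds' greedy construction. Let $v$ represent $y$. Extend $C$ to a maximal chain of subsets $\varnothing=S_0\subset\dots\subset S_n=E$. Let $u$ be the additive set function that agrees with $v$ on this chain. Since $u(E)=0$, the linear relations show that $u$ represents $0$. So $w=v-u$ represents $y$ and vanishes on $C$, which proves the first claim.

Suppose $v$, and hence $w$, is strictly submodular. We show by induction on $|S|$ that $w(S)>0$ for every $S$ outside the chain $(S_p)$. Take the least $p$ with $S\subseteq S_p$. Then $S$ and $S_{p-1}$ are incomparable and have union $S_p$, so $w(S)>w(S\cap S_{p-1})\ge0$.

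Each $F\in N$ is missed by some extension $(S_p)$ of $C$. Averaging $w$ over all extensions proves the second claim.

By induction on $j$, Step 1 gives

$$
\deg(x_Cv_1\cdots v_j)>0\qquad\text{for ample }v_1,\dots,v_j\text{ and }|C|+j=d. \tag{8}
$$

It remains to show that $q(y)=\deg(y^2x_Cv_1\cdots v_j)$ is hyperbolic whenever $|C|+j=d-2$. The case $C=\varnothing$, together with (8), then proves the theorem. We use induction on $j$.

**Step 2: the case $j=0$.** By Step 1, it suffices to consider $y=\sum_{F\in N}f(F)x_F$. If $[K,K']$ is a gap and $e,i\in K'\setminus K$, the relations of $A$ give

$$
x_C\sum_{K<F<K'}\bigl(\alpha_e(F)-\alpha_i(F)\bigr)x_F=0. \tag{9}
$$

Apart from gaps of rank one, $C$ has either two gaps of rank two or one gap of rank three.

In the first case, (9) gives $x_Cx_F=x_Cx_{F'}$ for distinct $F,F'$ inside the same gap, so $x_Cx_F^2=0$. Thus $q$ is twice the product of the sums of $f$ over the two gaps. It is hyperbolic by (a).

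In the second case, let $M'=(M|K')/K$ be the rank-three minor given by the gap. The matrices of $q$ and $Q_{M',1}$ have the same off-diagonal entries: $1$ for comparable pairs and $0$ otherwise. By (9) and Lemma 2, both matrices annihilate every $\alpha_e-\alpha_i$ with $e,i\in K'\setminus K$. At each $F\in N$ one of these vectors is nonzero, so the diagonal entries agree too. Hence $q=Q_{M',1}$, which is hyperbolic by Theorem 3.

**Step 3: the case $j\ge1$.** By Step 1, write $x_Cv_1=x_C\sum_{F\in N}y_F$, where $y_F=c_Fx_F$ and $c_F>0$. Define the symmetric trilinear form

$$
T(y,y',y'')=\deg(yy'y''\,x_Cv_2\cdots v_j).
$$

Each form $y\mapsto T(y_F,y,y)$ is hyperbolic by induction. Therefore the direct sum

$$
B(z)=\sum_{F\in N}T(y_F,z_F,z_F),\qquad z\in(A^1)^N,
$$

has at most $|N|$ positive eigenvalues. Its restriction to the diagonal $\{(y,\dots,y)\}$ is $q$. So it suffices to find a subspace of dimension $|N|-1$ that is $B$-orthogonal to the diagonal and on which $B$ is positive definite.

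For $a\in\mathbb R^N$, define $z(a)$ by $z(a)_F=\sum_{G\in N}(a_G-a_F)y_G$. Its pairing with $(y,\dots,y)$ is

$$
\sum_{F,G\in N}(a_G-a_F)\,T(y_F,y_G,y),
$$

which vanishes by antisymmetry in $F,G$. Next, use the symmetry of $T$ and the identity

$$
2(a_G-a_F)(a_H-a_F)=(a_G-a_F)^2+(a_H-a_F)^2-(a_G-a_H)^2
$$

to obtain

$$
B(z(a))=\sum_{F,G,H\in N}(a_G-a_F)(a_H-a_F)\,T(y_F,y_G,y_H)=\frac12\sum_{F,G\in N}(a_F-a_G)^2\,T(y_F,y_G,v_1).
$$

For $F\ne G$, the number $T(y_F,y_G,v_1)$ is positive if $F,G$ are comparable, by (8), and is zero otherwise.

The comparability graph on $N$ is connected. If $N$ meets at least two gaps, this holds because flats in different gaps are comparable. Otherwise $N$ is the interior of one gap of rank at least three. Then every member of $N$ contains an atom of that gap, and the join of any two such atoms lies in $N$.

Thus $B(z(a))>0$ for every nonconstant $a$, and $\{z(a):\sum_Fa_F=0\}$ is the required subspace. ∎
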